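# The Karp–Sitnik monotonicity theorem beyond positive measures: sharp parameter conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karp and Sitnik proved that the ratio ${}_{q+1}F_q(\sigma,a+\delta;b+\delta;-x)/{}_{q+1}F_q(\sigma,a;b;-x)$ is monotone on $(-1,\infty)$ when $b_k>a_k>0$, and asked how this restriction can be relaxed. Later extensions require a positive Stieltjes representing measure. We show that monotonicity can hold when this measure changes sign, even arbitrarily often. For every $q$ we give an explicit necessary and sufficient condition when the inequality for the smallest $a_k$ is dropped. For ${}_3F_2$ with positive parameters this answers the question completely. We also find the exact range of the accompanying two-sided inequality in the same class.

## 1. Known and new results

Let $a,b\in(0,\infty)^q$ and $\psi=\sum_k(b_k-a_k)$. Put

$$
F_\delta(x)={}_{q+1}F_q(\sigma,a+\delta;b+\delta;-x),
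$$

$$
M(s)=\prod_{k=1}^q\frac{\Gamma(a_k+s)\Gamma(b_k)}{\Gamma(a_k)\Gamma(b_k+s)},\qquad
R(s)=\frac{M(s+1)}{M(s)}=\prod_{k=1}^q\frac{a_k+s}{b_k+s}.
$$

Thus

$$
M(\delta)F_\delta(x)=\sum_{n\ge0}\frac{(\sigma)_n}{n!}M(n+\delta)(-x)^n,\qquad |x|<1. \tag{1}
$$

For $\sigma\ne0$ and $\delta>0$, we say that $\mathrm{Mon}(\sigma,\delta)$ holds if $F_0>0$ on $(-1,\infty)$ and $\sigma F_\delta/F_0$ is nonincreasing there.

### Previous results

Karp and Sitnik [8, Theorem 1] proved $\mathrm{Mon}(\sigma,\delta)$ when $b_k>a_k$ for all $k$. When also $a_k>1$, they deduced

$$
\frac1{1+R(0)x}<{}_{q+1}F_q(1,a;b;-x)<\frac1{1+R(-1)x},\qquad x>0. \tag{2}
$$

Their Open Problem 2 asks how to relax the hypothesis of the monotonicity theorem.

Karp and Prilepkina [7, Theorems 4–6] weakened $b_k>a_k$ to $\sum_{k\le j}a_k\le\sum_{k\le j}b_k$ for all $j$, with both vectors in increasing order. Karp [6, Theorems 2 and 5] proved monotonicity for $\sigma>0$ under the still weaker condition

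$$
\sum_{k=1}^q(t^{a_k}-t^{b_k})\ge0\qquad(0<t\le1). \tag{3}
$$

To my knowledge, (3) is the weakest published condition.

These proofs apply Chebyshev's inequality to $F_0(x)=\int_0^1(1+xt)^{-\sigma}\rho(dt)$, where $\rho$ is the Meijer $G$-function measure with Mellin transform $M$. They need $\rho\ge0$. The recent general rules for ratios of integral transforms [4, 9] also assume a positive weight in the denominator.

If $\min b<\min a$, then $M$ vanishes at $s=-\min b$, inside the half-plane $\operatorname{Re}s>-\min a$ where the Mellin transform converges. So $\rho$ cannot be positive, and these arguments do not apply.

### New results

Our basic hypothesis reverses the Karp–Sitnik inequality for the smallest $a_k$:

$$
0<b_1<a_1,\qquad a_1\le a_k\le b_k\quad(2\le k\le q). \tag{H}
$$

**Theorem 1.** *Assume (H), and let $\sigma>-1$, $\sigma\ne0$.*

*(i) For a given $\delta>0$, $\mathrm{Mon}(\sigma,\delta)$ holds if and only if*

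$$
b_1>\sigma+1\quad\text{and}\quad R(\delta-\sigma-1)\ge R(-\sigma-1). \tag{C}
$$

*In that case $\sigma(F_\delta/F_0)'<0$ on $(-1,\infty)$.*

*(ii) $\mathrm{Mon}(\sigma,\delta)$ holds for all $\delta>0$ if and only if*

$$
b_1>\sigma+1\quad\text{and}\quad
\sum_{k=1}^q\frac1{a_k-\sigma-1}\ge\sum_{k=1}^q\frac1{b_k-\sigma-1}. \tag{D}
$$

*The "only if" statements hold for all positive vectors with $b_1=\min b<\min a$.*

**Corollary 2 (classification for ${}_3F_2$).** *Let $q=2$, $\sigma>0$, $0<a_1\le a_2$ and $0<b_1\le b_2$. Then $\mathrm{Mon}(\sigma,\delta)$ holds for all $\delta>0$ if and only if $\psi\ge0$ and either $b_1\ge a_1$ or (D) holds. If $\sigma\ge1$, the same statement is true for each individual $\delta>0$, with (C) in place of (D).*

**Theorem 3.** *Assume (H) and $0<\sigma<b_1$, and put $\kappa=M(-\sigma)^{-1/\sigma}$. The inequality*

$$
(1+R(0)x)^{-\sigma}<{}_{q+1}F_q(\sigma,a;b;-x)<(1+\kappa x)^{-\sigma} \tag{4}
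$$

*holds for all $x>0$ if and only if $b_1>\sigma+1$ and $R(-\sigma-1)\le\kappa$.*

For $\sigma=1$, (4) is exactly (2). In general the lower bound is asymptotically exact at $0$ and the upper bound at $\infty$. The upper bound is that of [8, Conjecture 2], with the exponent $1/\sigma$ in the constant that asymptotic exactness requires.

The new range can also be combined with the known one.

**Theorem 4.** *Let $\sigma,\delta>0$, and let $(a,b)$ satisfy (H) and (C). Let $a',b'\in(0,\infty)^p$ be vectors whose gamma ratio $M_{a',b'}(s)$ equals $\int_{(0,1]}t^s\tau(dt)$ for $s\ge0$, with $\tau$ a positive measure. Then $\mathrm{Mon}(\sigma,\delta)$ holds for the concatenated vectors $(a,a')$ and $(b,b')$.*

The hypothesis on $(a',b')$ holds whenever this pair satisfies (3); see [6, proof of Theorem 2].

**Examples.** For $a=(5,5)$ and $b=(4,8)$, the measure is $\rho(dt)=\frac{105}{4}t^4(1-t)(3t-1)\,dt$, which changes sign. For $\sigma>0$, Theorem 1 says that the ratio decreases for every $\delta>0$ exactly when $\sigma\le1$.

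More generally, for a positive integer $n$, the vectors

$$
a=(3n,3n)+\sigma+1,\qquad b=(2n,6n)+\sigma+1
$$

satisfy (D). Here $M$ vanishes at $-b_1,\dots,-b_1-n+1$. So $t^{1-n-b_1}\rho(dt)$ annihilates all polynomials of degree less than $n$, and $\rho$ has at least $n$ sign changes.

**Scope.** Section 7 shows that (C) is no longer sufficient if two of the $b_k$ lie below $\min a$. We do not classify all parameter vectors for $q\ge3$, and we make no new claim for $\sigma\le-1$.

**Method.** We write $F_\delta$ as a Laplace transform of a fractional integral of a single positive function $\omega$. Shifting the parameters then only changes the order of integration. Bondesson's product theorem implies that the logarithmic derivative of this fractional integral is unimodal in the order. This lets us propagate one endpoint inequality, namely (C), to the whole half-line.

## 2. Necessity

In this section we assume only $b_1=\min b<a_*:=\min a$, together with $\sigma>-1$ and $\sigma\neq0$. Then $M$ is holomorphic for $\operatorname{Re}s>-a_*$, positive on $(-b_1,\infty)$, and $M(-b_1)=0$.

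Put $K(s)=\Gamma(-s)\Gamma(\sigma+s)/\Gamma(\sigma)$. The Mellin–Barnes formula [10, (16.5.1)] reads

$$
M(\delta)F_\delta(x)=\frac1{2\pi i}\int K(s)M(s+\delta)x^s\,ds,\qquad x>0,\ \delta\ge0. \tag{5}
$$

The contour runs from $-i\infty$ to $i\infty$ and separates the poles of $\Gamma(-s)$ from the other poles. The integrand decays exponentially in vertical strips, which justifies the contour shifts and Mellin inversions below.

Suppose $b_1>\sigma$. Define

$$
f_\delta=\frac{M(\delta)F_\delta}{M(\delta-\sigma)},\qquad
N_\delta(s)=\frac{M(s+\delta)}{M(\delta-\sigma)},\qquad
I=\bigl(-\min(\sigma+1,a_*),\ \min(0,-\sigma)\bigr).
$$

Moving the contour across the pole $s=-\sigma$ gives

$$
f_\delta(x)=x^{-\sigma}+\frac1{2\pi i}\int_{\operatorname{Re}s=c}K(s)N_\delta(s)x^s\,ds,\qquad c\in I. \tag{6}
$$

In particular, as $x\to\infty$,

$$
f_\delta(x)=x^{-\sigma}+O(x^c),\qquad f_\delta'(x)=-\sigma x^{-\sigma-1}+O(x^{c-1}). \tag{7}
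$$

**Necessity in Theorem 1.** Assume $\mathrm{Mon}(\sigma,\delta)$.

Suppose first that $b_1\le\sigma$. Then $\sigma>0$ and $F_\delta\le F_0$ on $(0,\infty)$. Mellin inversion in (5) gives $M(s+\delta)/M(\delta)\le M(s)$ for $-b_1<s<0$. As $s\downarrow-b_1$, the left side has a positive limit and the right side tends to $0$. This is impossible, so $b_1>\sigma$.

By (7), $f_\delta/f_0\to1$ at infinity. Monotonicity therefore gives $\sigma(f_\delta-f_0)\ge0$. Mellin inversion in (6) yields

$$
0\le\int_0^\infty\sigma\bigl(f_\delta(x)-f_0(x)\bigr)x^{-s-1}dx=\sigma K(s)\bigl(N_\delta(s)-N_0(s)\bigr),\qquad s\in I. \tag{8}
$$

On $I$ we have $-1<\sigma+s<0$, and also $\sigma/\Gamma(\sigma)>0$. Hence $\sigma K(s)<0$, and $N_\delta\le N_0$ on $I$.

If $b_1\le\sigma+1$, then $-b_1$ lies in the closure of $I$. But $N_0(-b_1)=0<N_\delta(-b_1)$, a contradiction. Thus $b_1>\sigma+1$. Letting $s\downarrow-\sigma-1$ now gives

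$$
1/R(\delta-\sigma-1)\le1/R(-\sigma-1),
$$

which is (C). If (C) holds for all $\delta>0$, then $(\log R)'(-\sigma-1)\ge0$, which is (D). ∎

**Necessity in Theorem 3.** The function $g(x)=\kappa^\sigma(1+\kappa x)^{-\sigma}$ has the representation (6) with $\kappa^{s+\sigma}$ in place of $N_\delta(s)$. The upper bound in (4) says that $g>f_0$. As in (8), this implies $\kappa^{s+\sigma}\le N_0(s)$ on $I$. The same two limits give $b_1>\sigma+1$ and $1/\kappa\le1/R(-\sigma-1)$. ∎

## 3. A positive representation

Assume (H) in this section and the next. Let $T=B_2\cdots B_q\in(0,1]$, where the $B_k$ are independent $\mathrm{Beta}(a_k,b_k-a_k)$ random variables, with $B_k=1$ if $b_k=a_k$. Define

$$
\omega(z)=\frac{\Gamma(b_1)}{\Gamma(a_1)}\,z^{a_1-b_1}\,\mathbb E\bigl[T^{-a_1}e^{-z/T}\bigr],\qquad z>0.
$$

This function is positive and real analytic.

Fix $b_1<c<a_1$ and $0<\theta<1$. We have $\mathbb E T^{-c}<\infty$, and $u^\beta e^{-u}\le Ce^{-\theta u}$ for each $\beta>0$. Taking $u=z/T\ge z$ gives

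$$
\omega(z)+z|\omega'(z)|\le C z^{c-b_1}e^{-\theta z}. \tag{9}
$$

This bound justifies the differentiations and changes of order of integration below. The moment formula for beta variables gives

$$
\int_0^\infty z^{\mu-1}\omega(z)\,dz=\Gamma(\mu)M(\mu-b_1),\qquad\mu>0. \tag{10}
$$

A law on $[0,\infty)$ is a *generalized gamma convolution* (GGC) if its Laplace transform $\ell$ satisfies

$$
-\frac{\ell'(z)}{\ell(z)}=\gamma+\int_{(0,\infty)}\frac{U(dt)}{z+t} \tag{11}
$$

with $\gamma\ge0$ and $U$ a positive measure. We use two published facts.

- A quotient of two independent gamma variables has a GGC law [1].
- A product of independent variables with GGC laws has a GGC law [2].

The idea of applying these facts to a product of gamma and beta variables is due to Bosch and Simon [3, Lemma 1].

**Lemma 5.** *The function $L(z)=-z\omega'(z)/\omega(z)$ is nondecreasing and concave. For every real $\lambda$, the function*

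$$
d_\lambda=-\omega'-\lambda\omega
$$

*has only isolated zeros, and $\{d_\lambda>0\}$ is an interval, possibly empty.*

*Proof.* Put $\ell_c(z)=\mathbb E[T^{-c}e^{-z/T}]$. For $c<a_1$, this is a constant multiple of the Laplace transform of $\prod_k 1/B_{k,c}$, where the $B_{k,c}$ are independent $\mathrm{Beta}(a_k-c,b_k-a_k)$ variables.

The reciprocal of a beta variable is distributed as $1$ plus a quotient of independent gamma variables, so its law is a GGC. The law of the product is therefore a GGC too. By (11), $-z\ell_c'/\ell_c$ is nondecreasing and concave.

As $c\uparrow a_1$, monotone convergence gives $\ell_c\to\ell_{a_1}$ and $\ell_c'\to\ell_{a_1}'$ on $(0,\infty)$. Hence $L=b_1-a_1-z\ell_{a_1}'/\ell_{a_1}$ is nondecreasing and concave.

The function $d_\lambda$ has the sign of the concave function $L(z)-\lambda z$, so $\{d_\lambda>0\}$ is an interval. Finally, $d_\lambda$ is analytic. It is not identically zero, because $\omega>0$ and $\omega(0+)=0$. ∎

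For $\mu>0$ define the Weyl fractional integral and its negative logarithmic derivative:

$$
\phi_\mu(y)=\frac1{\Gamma(\mu)}\int_0^\infty r^{\mu-1}\omega(y+r)\,dr,\qquad h_\mu=-\frac{\phi_\mu'}{\phi_\mu}.
$$

Each $\phi_\mu$ is positive and continuous on $[0,\infty)$, is $C^1$ on $(0,\infty)$, and is $O(e^{-\theta y})$ for every $\theta<1$. By (10), $\phi_\mu(0)=M(\mu-b_1)$.

For $\mu>1$, integration by parts gives $\phi_\mu'=-\phi_{\mu-1}$ on $[0,\infty)$. Hence

$$
h_\mu=\frac{\phi_{\mu-1}}{\phi_\mu}>0,\qquad h_\mu(0)=\frac1{R(\mu-b_1-1)}\qquad(\mu>1). \tag{12}
$$

For $y>0$, and also for $y=0$ when $\mu>1$, we have

$$
\bigl(h_\mu(y)-\lambda\bigr)\phi_\mu(y)=\frac1{\Gamma(\mu)}\int_0^\infty r^{\mu-1}d_\lambda(y+r)\,dr. \tag{13}
$$

**Lemma 6.** *Let $0<\sigma<b_1$ and $\nu=b_1-\sigma$. For $\delta\ge0$ and $x>-1$,*

$$
M(\delta)F_\delta(x)=\frac1{\Gamma(\sigma)}\int_0^\infty y^{\sigma-1}e^{-xy}\phi_{\nu+\delta}(y)\,dy. \tag{14}
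$$

*In particular, $F_\delta>0$.*

*Proof.* By the beta integral and (10),

$$
\int_0^\infty y^{\sigma+n-1}\phi_{\nu+\delta}(y)\,dy
=\frac{\Gamma(\sigma+n)}{\Gamma(b_1+n+\delta)}\int_0^\infty z^{b_1+n+\delta-1}\omega(z)\,dz
=\Gamma(\sigma+n)M(n+\delta).
$$

Expanding $e^{-xy}$ and comparing with (1) proves (14) for $|x|<1$. Both sides are analytic for $\operatorname{Re}x>-1$. ∎

## 4. Sufficiency in Theorem 1

The next lemma is an elementary form of the variation-diminishing principle [5].

**Lemma 7.** *Let $w\not\equiv0$ be continuous on $(0,\infty)$, with $\{w>0\}$ an interval, possibly empty. Let $\xi,\zeta\in C^1(0,\infty)$ satisfy $\xi(0+)=\zeta(0+)=0$ and $\xi',\zeta'>0$, with $\zeta'/\xi'$ strictly decreasing. If $w$ and $w\xi$ are integrable, $\int w\ge0$ and $\int w\xi\ge0$, then $\int w\zeta>0$.*

*Proof.* Since $\int w\ge0$, the interval $\{w>0\}=(r_1,r_2)$ is nonempty. Write $\zeta=\Psi(\xi)$, where $\Psi$ is increasing and strictly concave, with $\Psi(0)=0$.

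If $r_2<\infty$, let $\alpha+\beta u$ be the affine function that agrees with $\Psi(u)$ at $\xi(r_1)$ and $\xi(r_2)$. If $r_2=\infty$, take $\alpha=\zeta(r_1)$ and $\beta=0$. In both cases $\alpha,\beta\ge0$. The product $w(\zeta-\alpha-\beta\xi)$ is nonnegative everywhere and positive on $(r_1,r_2)$. Hence

$$
\int w\zeta>\alpha\int w+\beta\int w\xi\ge0. \qquad ∎
$$

**Lemma 8.** *For $y>0$ and $0<\mu_1<\mu_2<\mu_3$,*

$$
h_{\mu_2}(y)>\min\{h_{\mu_1}(y),h_{\mu_3}(y)\}.
$$

*Proof.* Let $\lambda$ be the minimum on the right. Take

$$
w(r)=r^{\mu_1-1}d_\lambda(y+r),\qquad \xi(r)=r^{\mu_3-\mu_1},\qquad\zeta(r)=r^{\mu_2-\mu_1}.
$$

The hypotheses of Lemma 7 follow from Lemma 5 and (13). By (13) again, its conclusion says that $h_{\mu_2}(y)>\lambda$. ∎

Lemma 8 is a strict version of unimodality preservation for ratios of Mellin transforms; compare [9]. The next lemma is the key step. Its auxiliary function $V$ is the one familiar from l'Hôpital-type monotonicity rules [11].

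**Lemma 9.** *Let $\nu>1$ and $\delta>0$. If $h_{\nu+\delta}(0)\le h_\nu(0)$, then $h_{\nu+\delta}(y)<h_\nu(y)$ for all $y>0$. Hence $\phi_{\nu+\delta}/\phi_\nu$ is strictly increasing.*

*Proof.* Put

$$
V=\phi_{\nu+\delta}\Bigl(1-\frac{h_{\nu+\delta}}{h_\nu}\Bigr)
=\phi_{\nu+\delta}-\phi_\nu\,\frac{\phi_{\nu+\delta-1}}{\phi_{\nu-1}}.
$$

This function is continuous on $[0,\infty)$, and $V(0)\ge0$. For $y>0$,

$$
V'=-\phi_\nu\Bigl(\frac{\phi_{\nu+\delta-1}}{\phi_{\nu-1}}\Bigr)'
=\phi_\nu\,\frac{\phi_{\nu+\delta-1}}{\phi_{\nu-1}}\,\bigl(h_{\nu+\delta-1}-h_{\nu-1}\bigr).
$$

We claim that $V'(y)>0$ at every $y>0$ with $V(y)\le0$. At such a point, $h_\nu\le h_{\nu+\delta}$. Lemma 8 with the orders $\nu-1<\nu<\nu+\delta$ then forces

$$
h_{\nu-1}<h_\nu\le h_{\nu+\delta}.
$$

Lemma 8 with the orders $\nu-1<\nu+\delta-1<\nu+\delta$ now gives $h_{\nu+\delta-1}>h_{\nu-1}$. This proves the claim.

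Suppose $V(y_0)\le0$ for some $y_0>0$. Since $V(0)\ge0$, the minimum of $V$ on $[0,y_0]$ is attained at some $y_1\in(0,y_0]$. There $V(y_1)\le0$ and $V'(y_1)\le0$, contradicting the claim. So $V>0$ on $(0,\infty)$. ∎

**Part (i) for $\sigma>0$.** Assume (C), and put $\nu=b_1-\sigma>1$. By (12), the second inequality in (C) is exactly $h_{\nu+\delta}(0)\le h_\nu(0)$. By Lemma 9, $Q=\phi_{\nu+\delta}/\phi_\nu$ is strictly increasing.

For $x>-1$, let $Y$ have density proportional to $y^{\sigma-1}e^{-xy}\phi_\nu(y)$. By (14) and Chebyshev's inequality,

$$
M(\delta)\frac{d}{dx}\frac{F_\delta(x)}{F_0(x)}=\frac d{dx}\mathbb E\,Q(Y)=-\operatorname{Cov}\bigl(Y,Q(Y)\bigr)<0. \tag{15}
$$

**The shape of $R$.** For $s>-b_1$,

$$
(a_1+s)(b_1+s)(\log R)'(s)=b_1-a_1+\sum_{k\ge2}(b_k-a_k)\,\frac{a_1+s}{a_k+s}\cdot\frac{b_1+s}{b_k+s}. \tag{16}
$$

By (H), the right side is nondecreasing. So if $R'\ge0$ at some point, then $R'\ge0$ at all later points. In particular, on any compact subinterval of $(-b_1,\infty)$, the maximum of $R$ is attained at an endpoint.

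**Part (i) for $-1<\sigma<0$.** Assume (C). By the mean value theorem, $R'\ge0$ somewhere in $(-\sigma-1,\delta-\sigma-1)$. Since $R(\infty)=1$, (16) gives

$$
R(-\sigma-1)\le R(\delta-\sigma-1)\le1,
$$

and then $R\le1$ on $[-\sigma-1,\infty)$. Hence $M(n)\le1$ for all integers $n\ge0$. As $(\sigma)_n<0$ for $n\ge1$, (1) shows that $F_0(x)\ge(1+x)^{-\sigma}>0$ for $-1<x\le0$.

The derivative $f_\delta'$ is a positive multiple of

$$
{}_{q+1}F_q(\sigma+1,a+1+\delta;b+1+\delta;-x),
$$

and likewise for $f_0'$. Conditions (H) and (C) remain true when $(\sigma,a,b)$ is replaced by $(\sigma+1,a+1,b+1)$. By the case already proved, $f_0'>0$ and $f_\delta'/f_0'$ is strictly decreasing on $(-1,\infty)$. In particular, $f_0>0$ on this whole interval.

By (7), $f_\delta'/f_0'\to1$ at infinity, so $f_\delta'>f_0'$. Also $f_\delta-f_0\to0$ at infinity, because $c<0$ in (7). Therefore $f_\delta<f_0$, and

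$$
f_\delta'f_0-f_\delta f_0'>f_0'(f_0-f_\delta)>0.
$$

Thus $(F_\delta/F_0)'>0$.

**Part (ii).** Condition (D) says that $b_1>\sigma+1$ and $R'(-\sigma-1)\ge0$. By (16), it implies (C) for every $\delta>0$. This completes the proof of Theorem 1. ∎

## 5. Proofs of Corollary 2 and Theorem 4

**Proof of Corollary 2.** Suppose $\psi\ge0$. If $b_1\ge a_1$, then $\mathrm{Mon}(\sigma,\delta)$ holds by the theorem of Karp and Prilepkina quoted in Section 1. If $b_1<a_1$, then $b_2>a_2$, so (H) holds and Theorem 1 applies.

It remains to exclude $\psi<0$. In that case Stirling's formula gives

$$
M(n)\sim Cn^{-\psi}\to\infty,\qquad \frac{M(n+\delta)}{M(n)}=1-\frac{\psi\delta}{n}+O(n^{-2}).
$$

Suppose $\mathrm{Mon}(\sigma,\delta)$ holds for all $\delta$. Then $F_0\le F_\delta$ on $(-1,0)$. The coefficient of $(-x)^n$ in $F_\delta$ is $\frac{(\sigma)_n}{n!}\prod_{j<n}R(\delta+j)$, and $R(\infty)=1$. Letting $\delta\to\infty$ and using dominated convergence gives $F_0(x)\le(1+x)^{-\sigma}$ on $(-1,0)$. But $M(n)\to\infty$ and (1) imply that $(1+x)^\sigma F_0(x)\to\infty$ as $x\downarrow-1$. This is a contradiction.

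Now suppose that $\sigma\ge1$ and $\mathrm{Mon}(\sigma,\delta)$ holds for one $\delta$. The series (1) diverge at $x=-1$ and have asymptotically equal positive terms. So $M(\delta)F_\delta/F_0\to1$ as $x\downarrow-1$, and monotonicity gives $M(\delta)F_\delta\le F_0$.

However, the coefficient of $(-x)^n$ in $M(\delta)F_\delta-F_0$ is asymptotic to a positive multiple of $n^{\sigma-\psi-2}$. Since $\sigma-\psi>1$, this difference tends to $+\infty$ as $x\downarrow-1$. This is again a contradiction. ∎

**Proof of Theorem 4.** Keep $\nu=b_1-\sigma>1$ and the strictly increasing function $Q=\phi_{\nu+\delta}/\phi_\nu$. Let tildes refer to the concatenated vectors. By (1) and analytic continuation,

$$
\widetilde M(\delta)\widetilde F_\delta(x)=\int t^\delta M(\delta)F_\delta(xt)\,\tau(dt).
$$

So (14) holds for $\widetilde M(\delta)\widetilde F_\delta$, with $\phi_{\nu+\delta}$ replaced by

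$$
\Phi_\delta(y)=\int t^{\delta-\sigma}\phi_{\nu+\delta}(y/t)\,\tau(dt)>0.
$$

By the argument in (15), it suffices to show that $\Phi_\delta/\Phi_0$ is strictly increasing.

We have

$$
\phi_\nu(e^v)=\frac{e^{\nu v}}{\Gamma(\nu)}\int_0^\infty(e^u-1)^{\nu-1}e^u\,\omega(e^{u+v})\,du.
$$

The integrand is jointly log-concave in $(u,v)$, since $\nu>1$ and $L$ is nondecreasing. By Prékopa's theorem [12], marginals of log-concave functions are log-concave. So $v\mapsto\phi_\nu(e^v)$ is log-concave. Equivalently, $\phi_\nu(uy)/\phi_\nu(y)$ is nonincreasing in $y$ for each $u>1$. This has two consequences.

First, the probability measures $\tau_y(dt)\propto t^{-\sigma}\phi_\nu(y/t)\tau(dt)$ increase with $y$ in the likelihood-ratio order, and hence stochastically.

Second, the semigroup property of fractional integrals gives

$$
y^{-\delta}Q(y)=\frac1{\Gamma(\delta)}\int_1^\infty(u-1)^{\delta-1}\frac{\phi_\nu(uy)}{\phi_\nu(y)}\,du,
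$$

which is nonincreasing in $y$. Thus $t^\delta Q(y/t)$ is nondecreasing in $t$. It is also strictly increasing in $y$.

Together, these facts show that

$$
\frac{\Phi_\delta(y)}{\Phi_0(y)}=\int t^\delta Q(y/t)\,\tau_y(dt)
$$

is strictly increasing. ∎

## 6. Sufficiency in Theorem 3

Assume (H), and let $\nu=b_1-\sigma>1$. Write $D_\lambda=-\phi_\nu'-\lambda\phi_\nu$.

**Lemma 10.** *Let $\lambda\le h_\nu(0)$. Let $P$ be continuous on $[0,\infty)$, positive on $(0,\infty)$ and of at most polynomial growth, with $yP(y)$ nondecreasing. Let $\chi$ be positive, continuous and strictly decreasing on $[0,\infty)$. If $\int_0^\infty D_\lambda P\ge0$, then $\int_0^\infty D_\lambda P\chi>0$.*

*Proof.* Put $w(z)=z^{\nu-1}d_\lambda(z)/\Gamma(\nu)$ and

$$
\xi(z)=\int_0^z(1-y/z)^{\nu-1}P(y)\,dy,\qquad
\zeta(z)=\int_0^z(1-y/z)^{\nu-1}P(y)\chi(y)\,dy.
$$

By (13) and Fubini's theorem,

$$
\int w=D_\lambda(0)\ge0,\qquad\int w\xi=\int D_\lambda P,\qquad\int w\zeta=\int D_\lambda P\chi.
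$$

Differentiation gives

$$
\xi'(z)=(\nu-1)z^{-\nu}\int_0^z(z-y)^{\nu-2}yP(y)\,dy>0,
$$

and the same formula for $\zeta'$ with $P\chi$ in place of $P$. So $\zeta'(z)/\xi'(z)=\int\chi\,d\pi_z$, where $\pi_z$ is the probability measure on $(0,z)$ with density proportional to $(z-y)^{\nu-2}yP(y)$.

We show that $\pi_z$ increases stochastically with $z$.

If $\nu\ge2$ and $z<z'$, the likelihood ratio of $\pi_{z'}$ to $\pi_z$ is proportional to $((z'-y)/(z-y))^{\nu-2}$ on $(0,z)$ and is infinite on $[z,z')$. It is therefore nondecreasing.

If $1<\nu<2$ and $z>y_0$, then

$$
\pi_z\bigl((0,y_0]\bigr)=\frac{\int_0^{y_0}(z-y)^{\nu-2}yP(y)\,dy}{\int_0^z r^{\nu-2}(z-r)P(z-r)\,dr}.
$$

The numerator decreases with $z$ and the denominator increases. For $z\le y_0$ the probability equals $1$.

The measures $\pi_z$ are distinct and $\chi$ is strictly decreasing. So $\zeta'/\xi'$ is strictly decreasing, and Lemma 7 applies. ∎

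Now assume $R(-\sigma-1)\le\kappa$. By (12), this means $1/\kappa\le h_\nu(0)$.

**Upper bound.** Take $\lambda=1/\kappa$, so that $\phi_\nu(0)=M(-\sigma)=\lambda^\sigma$. Integrating $(e^{\lambda y}\phi_\nu)'=-e^{\lambda y}D_\lambda$ gives

$$
\lambda^\sigma e^{-\lambda r}-\phi_\nu(r)=\int_0^r e^{-\lambda(r-y)}D_\lambda(y)\,dy.
$$

For $x\ge0$, multiply by $r^{\sigma-1}e^{-xr}$, integrate, and use (14):

$$
\Gamma(\sigma)\bigl[(1+\kappa x)^{-\sigma}-F_0(x)\bigr]=\int_0^\infty D_\lambda P_x,
\qquad P_x(y)=\int_y^\infty r^{\sigma-1}e^{-xr-\lambda(r-y)}\,dr.
$$

At $x=0$ this gives $\int D_\lambda P_0=0$. The function

$$
yP_0(y)=\int_0^\infty y(y+u)^{\sigma-1}e^{-\lambda u}\,du
$$

is increasing, because $\sigma>0$.

For $x>0$, the quotient $P_x(y)/P_0(y)$ is the mean of $e^{-xr}$ under the weight $r^{\sigma-1}e^{-\lambda r}$ restricted to $r>y$. It is therefore strictly decreasing in $y$. Lemma 10 with $P=P_0$ and $\chi=P_x/P_0$ gives $F_0(x)<(1+\kappa x)^{-\sigma}$.

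**Lower bound.** Comparing derivatives at $x=0$ in the upper bound gives $R(0)\ge\kappa$. So $\lambda=1/R(0)$ also satisfies $\lambda\le h_\nu(0)$. By (14) and integration by parts,

$$
\Gamma(\sigma)\bigl[(\lambda+x)F_0'(x)+\sigma F_0(x)\bigr]=\int_0^\infty y^\sigma e^{-xy}D_\lambda(y)\,dy.
$$

The left side vanishes at $x=0$, because $F_0'(0)=-\sigma R(0)$. Lemma 10 with $P(y)=y^\sigma$ and $\chi(y)=e^{-xy}$ shows that it is positive for $x>0$. Hence $(1+R(0)x)^\sigma F_0(x)$ increases strictly from the value $1$. This proves (4). ∎

## 7. Two reversed inequalities: a counterexample

Take $\sigma=\delta=1$ and

$$
a=\bigl(\tfrac52,\tfrac52,\tfrac52\bigr),\qquad b=\bigl(\tfrac{11}5,\tfrac73,10\bigr).
$$

Then $b_1>2$ and $R(-1)=R(-2)=15/64$, so (C) holds. We show that $\mathrm{Mon}(1,1)$ fails.

Since $R(-1)=R(-2)$, the function $N_1-N_0$ vanishes at $s=-2$. This cancels the pole of $K$ there. The Mellin identity in (8) therefore extends to $-5/2<s<-2$, where $K(s)>0$. So $\mathrm{Mon}(1,1)$ would imply $N_1\ge N_0$ on that interval.

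As $s\downarrow-5/2$, $N_1(s)$ stays bounded. But $N_0(s)\to+\infty$, because $\Gamma(\tfrac52+s)^3\to+\infty$ and $\Gamma(-\tfrac3{10})\Gamma(-\tfrac16)>0$. This is a contradiction.

Thus the sufficiency part of Theorem 1(i) does not extend to all vectors with $\min b<\min a$, although the necessity part does.
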